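\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Hy}{\mathbb H}
\newcommand{\Sh}{\mathcal S}
\newcommand{\e}{\mathbf e}
\newcommand{\eps}{\varepsilon}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\dv}{\operatorname{div}}

\begin{document}
\title{On a Huber theorem and the conformal Gauss-Bonnet-Chern inequality for LCF manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove two results. First, let a complete four-manifold be locally conformally flat (LCF) with non-negative scalar curvature outside a compact set, and let the negative part of its $Q$-curvature be integrable. Then it is conformal to a complete manifold which is flat outside a compact set. In particular it has finite topological type, and the Gauss-Bonnet-Chern inequality holds with an explicit deficit. Nothing is assumed about the ends or the fundamental group.

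Second, in every even dimension $n\geq6$ both the finiteness and the inequality fail without an assumption on the ends.
\end{abstract}
\maketitle

\section{Introduction}

Let $(M,g)$ be a Riemannian manifold of even dimension $n$. Its $Q$-curvature obeys the transformation law
\begin{equation}\label{law}
Q_{e^{2w}g}\,e^{nw}=Q_g+P_gw,
\end{equation}
where $P_g=(-\Delta)^{n/2}$ for a flat metric. If $M$ is a closed four-manifold with Weyl tensor $\mathcal W$, the Gauss-Bonnet-Chern formula reads
\[
\int_M\Big(Q_g+\frac14|\mathcal W|^2\Big)dv_g=8\pi^2\chi(M).
\]

In dimension two $Q$ is the Gaussian curvature, and the complete case was settled by Cohn-Vossen \cite{CV} and Huber \cite{H}. If the negative part $Q^-$ is integrable, the surface is conformal to a closed surface with finitely many punctures, and $\int Q\leq2\pi\chi$. The structure of the ends is here a conclusion.

In higher dimensions it has been a hypothesis. Chang, Qing and Yang \cite{CQY1,CQY2} in dimension four, and Fang \cite[Theorem 1.1]{F} in all even dimensions, proved the Gauss-Bonnet-Chern inequality for complete LCF manifolds with $Q\in L^1$ and scalar curvature $R\geq0$ near infinity. They assume that $M$ has finitely many \emph{simple} ends, that is, ends conformal to a punctured ball. See \cite{NX,L1} for refinements, and \cite{LWX} for the assumption $Q^-\in L^1$ on $\R^n$.

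There are also several finiteness theorems in dimension four. For domains in $S^4$, finiteness of the complement was proved in \cite{CQY2} under pointwise bounds on $R$, $\nabla R$ and the Ricci tensor. Ma and Qing \cite{MQ} need only $R\geq0$ and $Q^-\in L^1$, but the ends must be given as the complement of a compact set in a smooth Riemannian manifold. Carron and Herzlich \cite{CH} treat abstract LCF four-manifolds under a Sobolev inequality, an $L^2$ bound on the Ricci tensor and a decay condition on $R$. Recently Li \cite{L2} proved $|\pi_1(M)|\int Q\leq8\pi^2$ for open four-manifolds which are not Ricci-flat and have $Q\geq0$ and $R\geq0$ everywhere.

Our main result removes all assumptions on the ends in dimension four. Call an end \emph{conical} if it has a neighborhood conformal to $(B\setminus\{0\})/\Gamma$, where $B\subset\R^4$ is the unit ball and $\Gamma\subset O(4)$ is a finite group acting freely on $S^3$.

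\begin{theorem}\label{main}
Let $(M,g)$ be a complete connected non-compact four-manifold. Assume that, outside a compact set, $g$ is LCF and $R_g\geq0$. If
\[
\int_MQ_g^-\,dv_g<\infty,
\]
then $Q_g$ is integrable, and the conformal class of $g$ contains a complete metric which is flat outside a compact set. The manifold $M$ has finite topological type, and
\begin{equation}\label{deficit}
\chi(M)-\frac1{8\pi^2}\int_M\Big(Q_g+\frac14|\mathcal W|^2\Big)dv_g=\sum_j\frac{\alpha_j-1}{|\Gamma_j|}\geq0.
\end{equation}
The sum is over the conical ends. If $g=e^{2u}|dy|^2$ on the $j$-th of them, then $\alpha_j\in[1,2]$ is the limit, as $r\to0$, of the mean of $u$ over $\{|y|=r\}$ divided by $\log(1/r)$.
\end{theorem}

Conversely, a complete metric which is flat outside a compact set satisfies the hypotheses, so the theorem determines exactly which conformal classes occur. Ends such as that of $\R^3\times S^1$ are among them, and contribute nothing to \eqref{deficit}. The hypotheses on $R$ and on conformal flatness cannot be dropped; see Remark~\ref{sharp}.

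Our second result shows that Fang's theorem admits no such extension in higher dimensions.

\begin{theorem}\label{counter}
Let $n\geq6$ be even.
\begin{enumerate}
\item There is a complete LCF $n$-manifold of infinite topological type with $R\geq0$ and $Q\equiv0$.
\item The domain $S^n\setminus S^2$ carries a complete conformal metric with $R>0$ whose $Q$-curvature is non-negative, compactly supported and not identically zero. Thus $\int Q\,dv>0=\chi(S^n\setminus S^2)$.
\end{enumerate}
\end{theorem}

To prove Theorem~\ref{main}, we first construct near infinity a conformal metric of constant scalar curvature, finite volume and square integrable curvature. The integral identity used for this is a variant of that of Hang and Yang \cite{HY}, which was brought to open manifolds in \cite{L2}. We then divide the manifold into a non-collapsed and a collapsed part, using a form of the canonical metric of Kulkarni and Pinkall \cite{KP}. In the non-collapsed part, completeness forces each branch going to infinity to carry a definite flux, as in \cite{H,CQY2,MQ}. Since no compactification is available, we show this by constructing a divergent path of finite length out of branches of small flux. In the collapsed part, short loops give conformal Killing fields, and their zeros determine the flat structure. The use of half-spaces there is related to the work of Fried \cite{Fr} and Eschenburg-Schroeder \cite{ES}.

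Section~\ref{s2} contains the background metric and other preliminaries. Sections~\ref{s3} and~\ref{s4} treat the non-collapsed and the collapsed ends. In Section~\ref{s5} we finish the proof of Theorem~\ref{main} and prove Theorem~\ref{counter}.

\section{The $Q$-curvature and a background metric}\label{s2}

Until Subsection~\ref{ex}, $M$ has dimension four. Let $A$ be the Schouten tensor, $A^\circ$ its trace-free part and $J=R/6$. Then
\begin{gather*}
Q=-\Delta J+\tfrac32J^2-2|A^\circ|^2,\qquad Pw=\Delta^2w+\dv\big((4A^\circ-J)\nabla w\big),\\
J_{e^{2w}g}\,e^{2w}=J_g-\Delta w-|\nabla w|^2.
\end{gather*}
We label the assumptions as follows:

\textbf{(A1)} $M$ is connected and non-compact, and $g$ is complete;

\textbf{(A2)} $R_g\geq0$ outside a compact set;

\textbf{(A3)} $\int_MQ_g^-\,dv_g<\infty$;

\textbf{(A4)} $g$ is LCF outside a compact set.

Let $E$ be the complement of a compact smooth domain containing these compact sets in its interior. Let $E'$ be the closed set obtained by removing from $E$ a collar of $\partial E$. Euclidean balls about the origin are written $B_r$, and $a\approx b$ means that $a/b$ lies between two positive universal constants.

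\subsection{The integral estimate}
This subsection does not use (A4).

\begin{proposition}\label{bg}
Assume (A1)--(A3). Then $Q_g\in L^1$. Moreover, there is a smooth function $w\geq0$ on $\overline E$ such that $\hat g=e^{-2w}g$ has $\hat J=-1$, finite volume, and $\int_E|\hat A|^2d\hat v<\infty$. The function $H=-\hat\Delta w$ satisfies $H\geq|\nabla w|_{\hat g}^2$ and
\begin{equation}\label{slab}
\sup_{t\in\R}\int_{\{t\leq w\leq t+1\}}H^2\,d\hat v<\infty.
\end{equation}
\end{proposition}

\begin{proof}
Let $r\geq0$ be a smooth proper function with $|\nabla r|\leq1$ which vanishes near $M\setminus E$. For a large regular value $b$, let $D$ be the union of the components of $E\cap\{r<b\}$ adjacent to $\partial E$. Put $\tau=b-r$ and $V=16\tau^{-2}$. Near $\{r=b\}$ we have $\Delta\tau^4\leq V\tau^4$. So by exhaustion there is a solution $0<v\leq1$ of
\[
-\Delta_g v+(J_g+V)v+v^3=0\ \text{ in }D,\qquad v|_{\partial E}=1,\qquad v\leq C_b\tau^4.
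\]
The Harnack and Schauder estimates give $|\nabla^j\log v|\leq C_{b,j}\tau^{-j}$, with bounds independent of $b$ near $\partial E$. Hence no boundary terms arise on $\{r=b\}$ below, and those on $\partial E$ are uniformly bounded. Testing the equation with $1$ and with $v\tau^{-4}$ gives
\[
\int_D(v^3+v\tau^{-2})\,dv_g\leq C,\qquad\int_Dv^2\tau^{-6}dv_g\leq Cb^{-4}.
\]
By the Cauchy-Schwarz inequality,
\begin{equation}\label{Verr}
\int_Dv^{3/2}V^2dv_g\leq Cb^{-2}.
\end{equation}

Put $w=-\log v$, and compute in the metric $\hat g=v^2g$. Here $\hat J=-k$ with $k=1+Vv^{-2}$. Let $H=-\Delta w$ and $\Theta=H-k$. By (A2), $\Theta=J_ge^{2w}+|\nabla w|^2\geq|\nabla w|^2$. The law \eqref{law} becomes
\[
Q_ge^{4w}=\tfrac32k^2-2|\hat A^\circ|^2-\Delta\Theta+\dv\big((4\hat A^\circ+k)\nabla w\big).
\]
Fix $t\geq0$, and set $p(s)=\min\{\frac32,e^{(s-t)/20}\}$ and $\eta(s)=\exp(-\int_0^sp)$. Multiplying by $\eta(w)$ and integrating, we get
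\begin{multline*}
\int\eta\big[Q_ge^{4w}+2|\hat A^\circ|^2+p\Theta H+(p^2-p')\Theta|\nabla w|^2\big]d\hat v\\
=\int\eta\big[\tfrac32k^2+4p\hat A^\circ(\nabla w,\nabla w)+pk|\nabla w|^2\big]d\hat v+O(1),
\end{multline*}
with $O(1)$ independent of $b$ and $t$. Now $\Theta H\geq\Theta^2+k|\nabla w|^2$, and
\[
4p\hat A^\circ(\nabla w,\nabla w)\leq2\sqrt3\,p|\hat A^\circ||\nabla w|^2\leq\tfrac{15}8|\hat A^\circ|^2+\tfrac85p^2|\nabla w|^4.
\]
Also $p-\frac35p^2-p'\geq p/20$. Since $k^2d\hat v=(v^2+V)^2dv_g$ and $\eta\leq C_tv^{3/2}$, (A3) and \eqref{Verr} give
\[
\int\eta\Big[Q_g^+e^{4w}+\frac18|\hat A^\circ|^2+\frac p{20}\Theta^2\Big]d\hat v\leq C+C_tb^{-2}.
\]
Independently of $t$, the function $\eta$ is bounded below on $\{w\leq t+2\}$, and $p$ is bounded below on $\{w\geq t-1\}$. Let $b\to\infty$ along a sequence for which $v$ converges locally smoothly. The limit is positive by the maximum principle, and has $k=1$ and $\int v^4dv_g<\infty$. Fatou's lemma gives all the assertions.
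\end{proof}

\subsection{Conformal charts}
From now on we assume (A1)--(A4). If $F$ is a conformal immersion of a Euclidean domain into $E$, we write $F^*\hat g=U^2|dy|^2$ and $F^*g=e^{2u}|dy|^2$. Then
\begin{equation}\label{chart}
\Delta U=U^3,\qquad\Delta^2u=Q_ge^{4u},\qquad-\Delta u\geq|\nabla u|^2.
\end{equation}
We will use Liouville's theorem on conformal maps without comment. In particular, two conformal immersions of a connected domain which agree near a point are equal.

The inequality in \eqref{chart} implies
\begin{equation}\label{cacc}
\int\varphi^2|\nabla u|^2\leq\int\varphi^2(-\Delta u)\leq4\int|\nabla\varphi|^2
\end{equation}
for compactly supported $\varphi$. So if $u_i$ satisfy this inequality and $\Delta^2u_i\to0$ in $L^1_{\rm loc}$, then, after subtracting constants, a subsequence converges in $W^{2,1}_{\rm loc}$. The limit $u$ is biharmonic, and the mean value property of $\Delta u$ gives
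\begin{equation}\label{limit}
|\nabla u|^2\leq-\Delta u\leq C\operatorname{dist}(\cdot,\text{boundary})^{-2}.
\end{equation}
By B\^ocher's theorem and \eqref{limit}, near an isolated boundary point $z$ such a function has the form
\begin{equation}\label{pole}
u=-\alpha_z\log|y-z|+\text{smooth},\qquad0\leq\alpha_z\leq2.
\end{equation}

For $x\in E$ let $\rho(x)$ be the supremum of $U(0)$ over all conformal immersions $F:B\to E$ with $F(0)=x$. Fix one of them, $F_x$, with $U(0)\geq\rho(x)/2$. The Keller-Osserman bound $U\leq C/(1-|y|)$ and the Harnack inequality bound all derivatives of $\log U$ on $B_{3/4}$. Composing with automorphisms of $B$, we see that $\rho$ is bounded and Lipschitz for $\hat g$. The metric
\[
h=\rho^{-2}\hat g
\]
is complete on $E$, we have $F_x^*h\approx|dy|^2$ on $B_{3/4}$, and $|\nabla^j\widehat{\rm Rm}|\leq C_j\rho^{-2-j}$.

Let $\lambda(x)$ be the exponential of the mean of $u$ over $B_{1/2}$ in the chart $F_x$. Since $e^u$ is superharmonic, its mean over $B_{1/2}$ is at most $C\lambda(x)$. By \eqref{cacc}, $\log\lambda$ has bounded oscillation on $h$-balls of fixed radius. Apply the Poincar\'e inequality to the $g$-distance from a fixed point, along a chain of charts. Completeness of $g$ then gives:
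\begin{equation}\label{complete}
\text{if $x_k\to\infty$ in $M$, $\rho(x_k)\to0$ and $\sup_kd_h(x_k,x_{k+1})<\infty$, then }\sum_k\lambda(x_k)=\infty.
\end{equation}

\subsection{Short fields}
The germs of conformal Killing fields at $x$ form a copy of $\mathfrak{so}(5,1)$. Using $\hat g$, put
\[
|X|_x=\rho^{-1}|X|+|\nabla X|+\rho|\nabla^2X|.
\]
In the chart $F_x$ this is uniformly equivalent to a fixed norm. When $X$ is continued along a path, $\log|X|_x$ is Lipschitz for $h$. The spectral radius $\theta(X)$ of $\operatorname{ad}X$ is unchanged by continuation, and $\theta(X)\leq C|X|_x$.

For small $\eps$, let $\Sh_\eps(x)$ be the set of $X\neq0$ with $|X|_x\leq\eps$ and $F_x\circ e^X=F_x$ near $0$. The last condition says that the time-one flow of $X$ in $M$ is the identity near $x$. It persists under continuation as long as the norm stays small.

\begin{lemma}\label{short}
There is a universal $\eps_0>0$ such that the following hold for $\eps\leq2\eps_0$.
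\begin{enumerate}
\item $\Sh_\eps(x)$ is finite and its elements commute.
\item In the chart $F_x$, no element of $\Sh_\eps(x)$ has a zero in $B$.
\item If $\Sh_\eps(x)=\emptyset$, then $F_x$ is injective on $B_\delta$, with $\delta=\delta(\eps)>0$.
\end{enumerate}
\end{lemma}

\begin{proof}
A M\"obius map $\gamma$ with $F_x\gamma=F_x$ near $0$ satisfies this identity on the connected set $B\cap\gamma^{-1}B$. As $F_x$ is locally injective, such maps near the identity form a discrete set, and $\gamma$ has no fixed point in $B$ unless it is trivial. This gives finiteness and (2).

Commutativity follows by Zassenhaus' argument. Suppose it fails, and choose $X,Y\in\Sh_\eps(x)$ for which the commutator $e^Z$ of $e^X$ and $e^Y$ is non-trivial with $|Z|_x$ minimal. Taking commutators decreases norms near the identity, so $Z$ commutes with $X$ and $Y$. Then $e^{\operatorname{ad}X}Y=Y+Z$, whence $[X,Y]=Z$. Thus $Z$ is nilpotent, that is, a translation. But the centralizer of a translation is $\mathfrak e(3)\oplus\R Z$, whose derived algebra does not contain $Z$.

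If $F_x$ is not injective on $B_\delta$, there is a non-trivial $\gamma$ as above with $|\gamma(0)|\leq C\delta$. It is an isometry of $F_x^*\hat g$. For $\delta$ small, the pigeonhole principle gives a power $\gamma^j$, $j\leq j(\eps)$, with logarithm of norm at most $\eps$. This power is non-trivial, since otherwise $\gamma$ would fix the center of mass of the orbit of $0$.
\end{proof}

We call the elements of $\Sh_{\eps_0}(x)$ \emph{short}. By the lemma, $\theta$ takes only finitely many values on the short fields at points of a compact subset of $E$.

\section{The non-collapsed ends}\label{s3}

The goal of this section is the following.

\begin{proposition}\label{thick}
For each small $\eps>0$ there are finitely many conical ends such that every sequence $x_i\to\infty$ in $M$ with $\Sh_\eps(x_i)=\emptyset$ has a subsequence converging to one of them.
\end{proposition}

We treat a model case in 3.1, study blow-up limits in 3.2, and give the proof in 3.3. Fix a smooth radial function $\chi_0$, equal to $1$ on $B_{1/2}$ and supported in $B$. For an immersion $F$ defined near $\{\frac12\leq|y|\leq1\}$, define its \emph{flux} by
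\[
\beta(F)=\frac1{8\pi^2}\int u\,\Delta^2\chi_0\,dy.
\]
If $u=-\alpha\log|y|$, then $\beta=\alpha$. If $F$ is defined on the intervening annulus, then
\begin{equation}\label{flux}
8\pi^2\big(\beta(F)-\beta(F(r\,\cdot))\big)=\int\big(\chi_0(y)-\chi_0(y/r)\big)Q_ge^{4u}dy.
\end{equation}

\subsection{The model case: a punctured ball}
Part (2) of the next lemma is known from \cite{CQY1,CQY2,L1}; we include the short proof.

\begin{lemma}\label{cone}
\begin{enumerate}
\item Let $F:B\setminus\{0\}\to E$ be a conformal immersion with $F(y)\to\infty$ in $M$ as $y\to0$. Then $U$ extends to a smooth positive function on $B$, and near $0$ the map $F$ is the universal covering of a neighborhood of a conical end.
\item At a conical end, $\beta(F(r\,\cdot))\to\alpha\in[1,2]$ as $r\to0$, where $\alpha$ is the number defined in Theorem~\ref{main}.
\item The sum of $1/|\Gamma|$ over all conical ends is finite.
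\end{enumerate}
\end{lemma}

\begin{proof}
(1) The Keller-Osserman bound gives $U\leq C/|y|$. Hence $\Delta U=U^3$ holds across $0$, so $U$ is bounded, smooth and positive. Let $\hat d(x)$ be the supremum of the radii of the $\hat g$-balls about $x$ that are relatively compact in $E$. For $y$ near $0$, $\hat d(F(y))$ is the distance from $y$ to $0$ in the metric $U^2|dy|^2$. So $F$ maps a small punctured metric ball to a component of a sublevel set of $\hat d$, and has the path lifting property there. It is therefore a covering. The deck group consists of isometries preserving each metric sphere. It is thus a finite group of M\"obius maps fixing $0$, and is conjugate into $O(4)$.

(2) The limit $\alpha$ exists by \eqref{flux}. By \eqref{limit}, every blow-up limit of $u$ at $0$ is $-\alpha\log|y|$ plus a constant, and $\alpha\leq2$. So the mean of $u$ over $\{|y|=r\}$ is $(\alpha+o(1))\log(1/r)$, and \eqref{complete} gives $\alpha\geq1$.

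(3) By (1) and (2), for all large $k$ the integral of $H^2$ over the part of $\{2^{-k-1}<|y|<2^{-k}\}$ where $w\leq3k$ is at least a universal constant. So the end contributes at least $c/|\Gamma|$ to $\liminf_{t\to\infty}t^{-1}\int_{\{w\leq t\}}H^2d\hat v$. Now apply \eqref{slab}.
\end{proof}

Far enough into a conical end, the short fields are logarithms of elements of $\Gamma$. They vanish exactly at $0$ and $\infty$, and $\theta$ takes finitely many values on them.

\subsection{Flat limits}
Let $\Lambda$ be a large universal constant, to be fixed in Lemmas~\ref{persist} and~\ref{step}, and let $\eps>0$ be small. Call $x\in E$ \emph{admissible} if
\[
\theta(X)>\eps/\Lambda\qquad\text{for all }X\in\Sh_\eps(x).
\]
Points with $\Sh_\eps(x)=\emptyset$ are admissible. At an admissible point $\Sh_{c\eps/\Lambda}(x)=\emptyset$, so Lemma~\ref{short}(3) applies.

Let $x_i$ be admissible with $\rho(x_i)\to0$. The $h$-balls of any fixed radius about $x_i$ leave every compact subset of $E$. So the integrals of $|Q_g|dv_g$ and $|\hat A|^2d\hat v$ over them tend to zero. A subsequence of $(E,\rho(x_i)^{-2}\hat g,x_i)$ therefore converges smoothly, on $h$-bounded sets, to a connected flat manifold $(N,x)$. Immersions of simply connected domains into $N$ which are conformal are locally uniform limits of conformal immersions into $E$.

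Let $d(y)$ be the supremum of the radii of the relatively compact balls about $y$ in $N$. The limit of the rescaled $\rho$ is $\approx d$. We rescale so that $d(x)=1$, and from now on write $h$ for the complete metric $d^{-2}|dy|^2$ on $N$. After subtracting constants, $w$ converges to a biharmonic function on $N$, again called $w$. It satisfies \eqref{slab}, and $H=-\Delta w$ satisfies
\[
|\nabla w|^2\leq H\leq Cd^{-2}.
\]

From each $y\in N$ there issues a \emph{minimal ray}: a geodesic of length $d(y)$ along which $d$ decreases to $0$ with unit speed. If $b$ is its endpoint in Euclidean coordinates about $y$, then $d(z)\leq|z-b|$ near $y$, with equality at $y$. Hence $|z|^2-d(z)^2$ is locally convex, and
\[
\nu=-\dv(d^{-3}\nabla d)=\frac{8-\Delta d^2}{2d^4}
\]
is a non-negative measure, as in the Bishop-Gromov inequality.

Let $r_0$ be the supremum of the $r\leq10$ for which $\exp_x$ extends to a local isometry on $B_r$ minus a closed discrete subset. Write $F_0:G\to N$ for the maximal such extension, where $G=B_{r_0}\setminus Z$.

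The map $F_0$ has bounded multiplicity. Indeed, $m$ preimages of a point give $m$ Euclidean motions, in a fixed compact set, which locally preserve $F_0$. If $m$ is large, the quotient $\gamma\neq1$ of two of them is close to the identity. The relation $F_0\gamma=F_0$ then holds on the connected set $G\cap\gamma^{-1}G$, and so near $0$, where $F_0$ is injective. This is impossible.

A path from $y$ is a \emph{John path} if its length from $y$ to any of its points $z$ is at most $e^{20}d(z)$. Call $y\in N$ \emph{accessible} if a John path joins it to a point $p=F_0(x')$ such that the ball $B(x',d(p))$ lies in $G$.

\begin{lemma}\label{dich}
At least one of the following holds.
\begin{enumerate}
\item[(a)] There are accessible points at which $d$, $e^wd$ and $Hd^2$ are all arbitrarily small.
\item[(b)] $r_0=10$ and $Z$ is finite.
\end{enumerate}
\end{lemma}

\begin{proof}
Near $z\in Z$ we have $d=|y-z|$, and $w$ has the form \eqref{pole}. A neighborhood of $z$ contributes $(8\pi^2\alpha_z^3+o(1))t$ to $\int_{\{w\leq t\}}H^2$ as $t\to\infty$. By \eqref{slab} and the multiplicity bound, $\sum\alpha_z^3<\infty$. If $Z$ is infinite, then points near those $z$ with small $\alpha_z$ give (a).

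Suppose that $Z$ is finite and $r_0<10$. Then there is $b\in\partial B_{r_0}$ such that $F_0$ does not extend to a punctured neighborhood of $b$. Take a small ball $B(x',r')\subset G$ tangent at $b$, and let $p=F_0(x')$. Then $d(p)=r'$, and the radius to $b$ is a minimal ray $\sigma$. Put
\[
\psi(y)=d_h(p,y)+\log\frac{d(y)}{d(p)}\geq0,\qquad Y=\{\psi\leq20\}.
\]
The function $\psi$ is $2$-Lipschitz for $h$ and vanishes on $\sigma$. It does not increase along minimal rays, so $\langle\nabla\psi,\nabla d\rangle\geq0$ almost everywhere. If $z'$ follows $z$ on a minimizing $h$-geodesic from $p$ to a point of $Y$, then $d(z')\leq e^{20-d_h(z,z')}d(z)$. Hence all points of $Y$ are accessible.

We claim that $\nu(\{\psi\leq19\})=\infty$. If not, the $\nu$-measure of the $h$-ball of radius $9$ about a point of $\sigma$ tends to zero as the point approaches $b$. These balls are uniformly non-collapsed, by the multiplicity bound. Rescale so that $b=0$ and the point of $\sigma$ is a unit vector. The convex function $|y|^2-d^2$ is non-negative near that point and vanishes at it, and its Laplacian tends to zero. So it tends to zero. Repeat this along a chain of balls of radius $\frac12$ centered on any meridian of the unit sphere issuing from that point. We find that $F_0$ continues along all these meridians, with $d-|y|\to0$. Since $S^3$ is simply connected, $F_0$ extends to every sufficiently small spherical shell about $b$. This contradicts the choice of $b$ and proves the claim.

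Let $Y_r=Y\cap\{r<d<er\}$. Testing $\nu$ with the compactly supported function $(20-\psi)_+\min\{1,\log(d/r)\}_+$ gives
\[
\nu(\{\psi\leq19,\ d\geq er\})\leq20\vol_h(Y_r).
\]
So we may fix $r$ with $m=\vol_h(Y_r)$ as large as we like.

At points $y$ where $d$ is differentiable, let $\Phi_t(y)$ be the point of the minimal ray from $y$ at which $d=e^{-t}d(y)$. The map $\Phi_t$ is injective and preserves $Y$. For small $t$ it is given locally by
\[
\Phi_t(y)=e^{-t}y+\tfrac12(1-e^{-t})\nabla(|y|^2-d^2),
\]
so convexity gives $|\Phi_ty-\Phi_ty'|\geq e^{-t}|y-y'|$. Thus $\Phi_t$ does not decrease $h$-volume, for any $t>0$.

On $Y\cap\{d>re^{-\ell}\}$ the oscillation of $w$ is at most $C\ell$ for large $\ell$, since $|\nabla w|\leq C/d$. By \eqref{slab},
\[
\int_{Y_r}\int_0^\ell(Hd^2)^2(\Phi_ty)\,dt\,d\!\vol_h\leq\int_{Y\cap\{d>re^{-\ell}\}}H^2dy\leq C\ell,
\]
with $C$ independent of $r$ once $\ell$ is large. Choose $y\in Y_r$ for which the inner integral is at most $C\ell/m$. Since $|\nabla w|^2\leq H$, the function $w$ varies by at most $(C/m)^{1/4}\ell$ along this segment. Choose $t\in[\ell/2,\ell]$ with $(Hd^2)^2(\Phi_ty)\leq2C/m$. Taking first $m$ and then $\ell$ large, the points $\Phi_ty$ give (a).
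\end{proof}

\begin{lemma}\label{persist}
Let $\Lambda$ be large and $\eps$ small. If $y\in N$ is accessible, $d(y)\leq\Lambda^{-1/2}$, and $y_i\in E$ converge to $y$, then $y_i$ is admissible for large $i$.
\end{lemma}

\begin{proof}
Otherwise there are $X_i\in\Sh_\eps(y_i)$ with $\theta(X_i)\leq\eps/\Lambda$. Since $e^{X_i}$ is a local isometry of $\hat g$, a subsequence converges to a Euclidean Killing field $X$. It satisfies $|X(y)|\leq C\eps d(y)$ and $|\nabla X|\leq C\theta(X)\leq C\eps/\Lambda$.

Along the John path the norm of $X$ is at most $C\eps$, so $X_i$ remains short up to $p=F_0(x')$. From $x'$, the identity $F_0e^X=F_0$ continues through the connected set $G\cap e^{-X}G$ to $0$. So does the corresponding identity for $X_i$, when $i$ is large. At $x$ the norm of $X$ is at most $C\eps(\Lambda^{-1/2}+\Lambda^{-1})<\eps$. Thus $X_i\in\Sh_\eps(x_i)$, which contradicts the admissibility of $x_i$.
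\end{proof}

\subsection{Proof of Proposition~\ref{thick}}
Fix a small universal $\kappa>0$. An admissible point $x$ is \emph{slow} if the mean of $\rho(x)^2H\circ F_x$ over $B_{1/2}$ is at most $\kappa$. In a flat limit this mean becomes $\approx Hd^2$, by the Harnack inequality. Likewise ratios of values of $\lambda$ become comparable to ratios of values of $e^wd$.

Suppose a conformal immersion is defined on $B_2$ minus a compact convex subset of $\overline B$. The complement in $B_2$ of two such sets is connected. So there is a smallest compact convex set $K$ outside which the immersion extends. It does not extend across an endpoint of a diameter of $K$, since one could otherwise cut a cap off $K$.

Fix a unit vector $\e$. A \emph{neck} is a conformal immersion $F:B_2\setminus K\to E$, with $K\neq\emptyset$ smallest in this sense, such that
\begin{itemize}
\item $0$ is an endpoint of a diameter of $K$, and $\diam K\leq\Lambda^{-1}$;
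\item $|\nabla\log U(\e)|\leq1/100$;
\item the \emph{base point} $x=F(\e)$ is admissible.
\end{itemize}
The first two conditions imply
\begin{equation}\label{rhoU}
\rho(x)\approx U(\e).
\end{equation}
The lower bound is clear. For the upper bound, write $F=F_x\circ\gamma$ near $\e$, with $\gamma$ a M\"obius map. If $U(\e)/\rho(x)$ were very small, then $|\gamma'(\e)|$ would be very small and $|\nabla\log|\gamma'||(\e)\leq1/50$. Then $\gamma(B_2)\subset B$, and $F$ would extend to $B_2$.

A \emph{state} is either a neck or an admissible point; in the second case it is its own base point.

\begin{lemma}\label{step}
There are $\rho_0>0$ and $L$, depending on $\eps$ and $(M,g)$, with the following property. Every state with base point $x$ and $\rho(x)\leq\rho_0$ has a successor state whose base point $x'$ satisfies $d_h(x,x')\leq L$ and $\rho(x')\leq\rho(x)/2$, as follows.
\begin{enumerate}
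\item The successor of a point is a slow point or a neck with $\beta\leq3$. If $x$ is slow, this neck has $\beta\leq\frac14$.
\item The successor of a neck $F$ with $\diam K\leq\Lambda^{-2}$ is the neck $F(\cdot/\Lambda)$.
\item The successor of any other neck $F$ is a slow point or a neck with $\beta\leq\frac12\beta(F)+\frac1{16}$.
\end{enumerate}
Moreover, $\lambda(x')\leq\lambda(x)/2$ if the state is a slow point or a neck with $\beta\leq\frac12$.
\end{lemma}

\begin{proof}
Otherwise there is a sequence of states of one type, with $\rho(x_i)\to0$, having no successor within $h$-distance $i$. Pass to a flat limit. We exhibit successors for large $i$ at bounded distance. Their admissibility always follows from Lemma~\ref{persist}.

We make two observations. If Lemma~\ref{dich}(a) holds, we obtain slow points with $\rho$ and $\lambda$ reduced by as large a factor as we wish. This settles (1) and (3) in that case.

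Next let $z\in Z$, and let $r>0$ be small. The approximations $F_i$ of $F_0$ are defined on $B(z,3r)\setminus K_i$, where the smallest convex sets $K_i$ shrink to $z$. They are non-empty because $d\to0$ at $z$. Let $z_i$ be an endpoint of a diameter of $K_i$. Then $F_i(z_i+r\,\cdot)$ is a neck for large $i$, and its flux tends to $\alpha_z$. In the limit, $\rho$ at its base point is of order $r$, and $\lambda$ is of order $r^{1-\alpha_z}$.

(1) In case (b), choose $z\in Z$ with $|z|=1$. The neck at $z$ has $\beta\leq3$. The function $H$ is non-negative and superharmonic on $B_{10}$, so $H\geq2\alpha_z(|y-z|^{-2}-9^{-2})$ on $B(z,9)$. Hence $\alpha_z\leq H(x)$. If the $x_i$ are slow, then $\alpha_z\leq C\kappa\leq\frac15$.

For (2) and (3), \eqref{rhoU} shows that the necks converge to a conformal immersion $F:B_2\setminus K\to N$. As $N$ is flat, its factor $U$ is constant or a multiple of $|y-q|^{-2}$ with $|q-\e|\geq200$. In particular $|\nabla\log U|\leq1/90$ on $B_2$.

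(2) The gradient condition holds at $\e/\Lambda$ after rescaling. By \eqref{rhoU}, $d(F(\e/\Lambda))\approx\Lambda^{-1}$. The segment from $\e/\Lambda$ to $\e$ gives a John path to $x$. So $F_i(\cdot/\Lambda)$ is a neck. The spherical mean of the biharmonic limit $u$ is
\[
-\beta\log r+c_0+c_1r^2+c_2r^{-2}.
\]
By \eqref{limit}, $|\nabla u|\leq C/r$ for $2\Lambda^{-2}\leq r\leq1$, so $|c_1|\leq C$ and $|c_2|\leq C\Lambda^{-4}$. Thus $u(\e/\Lambda)-u(\e)=\beta\log\Lambda+O(1)$, and $\lambda(x')/\lambda(x)\leq C\Lambda^{\beta-1}$. If $\beta\leq\frac12$ and $\Lambda$ is large, this is less than $\frac12$.

(3) Near $\e$ we have $F=F_0\circ\gamma$ with $\gamma$ a M\"obius map. Since $F$ is defined on $B(\e,\frac12)$ and $U$ is nearly constant, $\gamma(B_{3/2})\subset B_{10}$. So in case (b), $F$ extends to $B_{3/2}$ minus a finite set $Z'\subset K$. The limits of the two endpoints of the diameters are distinct, and they belong to $Z'$, as otherwise $F_i$ would extend across one of them. By \eqref{pole}, $\beta(F)=\sum_{z\in Z'}\alpha_z$. So some $\alpha_z$ is at most $\beta(F)/2$, and we take the neck at $z$.
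\end{proof}

\begin{proof}[Proof of Proposition~\ref{thick}]
Let $x_i\to\infty$ and $\Sh_\eps(x_i)=\emptyset$. A $\hat g$-ball of radius $C\rho(x_i)$ about $x_i$ within bounded $h$-distance has volume at least $c(\eps)\rho(x_i)^4$. Since $\hat g$ has finite volume, $\rho(x_i)\to0$. Starting from $x_i$, iterate Lemma~\ref{step}. The base points lie on a path of $\hat g$-length at most $C\rho(x_i)$, along which $\rho\to0$. For large $i$ this path stays away from $\partial E$, and so tends to infinity in $M$.

Consider consecutive steps of type (2). Each annulus in \eqref{flux} is immersed with bounded multiplicity. Their images have bounded overlap, because $\rho$ decreases geometrically. So the total change of flux over any run of such steps is at most $C\int_{\{\rho\leq C\rho(x_i)\}}|Q_g|dv_g$, which is less than $\frac1{16}$ for large $i$. A run followed by a step of type (3) thus turns a neck of flux at most $b$ into a slow point or a neck of flux at most $\frac b2+\frac3{32}$.

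Suppose there are infinitely many steps of types (1) and (3). Then eventually every state is a slow point or a neck with $\beta\leq\frac5{16}$. So $\lambda$ decays geometrically, contradicting \eqref{complete}.

Hence from some stage on all steps are of type (2), and $K=\{0\}$. By Lemma~\ref{cone}(1), the path converges to a conical end. This end contains admissible points arbitrarily far out, so Lemma~\ref{short}(3) bounds $|\Gamma|$ in terms of $\eps$. By Lemma~\ref{cone}(3) there are only finitely many such ends, and we may assume the end does not depend on $i$. A path converging to it from outside a fixed neighborhood has $\hat g$-length bounded below. Thus $x_i$ converges to this end.
\end{proof}

\section{The collapsed ends}\label{s4}

In this section we prove the following.

\begin{proposition}\label{flat}
The conformal class of $g$ contains a complete metric $g_0$ which is flat outside a compact set. There are finitely many conical ends, and each has a neighborhood isometric to $(\R^4\setminus B)/\Gamma$. On the union of the remaining ends, the injectivity radius of $g_0$ is $o(s)$ at distance $s$ from a fixed point.
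\end{proposition}

\subsection{Model metrics}
A non-zero $X\in\mathfrak{so}(5,1)$ vanishes on $S^4$ at one point, at two points, or on a round $2$-sphere. In the first case $X$ is \emph{parabolic}: a translation or a screw motion of $\R^4$. In the last case we call $X$ \emph{planar}; it is a rotation in a $2$-plane.

The complement of the zero set carries a \emph{model metric} $g_*$. It is respectively that of $\R^4$ (defined up to scale), of $S^3\times\R$, or of $\Hy^3\times S^1$. Every field commuting with $X$ is a Killing field of $g_*$. Two commuting non-planar fields have the same zeros, since the flow of each preserves the finite zero set of the other. If $X,Y$ are planar, commuting and not proportional, then $X+Y$ is non-planar.

Let $X$ be short at $x$. Let $d_*(x)$ be the supremum of the $r$ such that the local inverse of the developing map extends to the $g_*$-ball of radius $r$ about $x$. We require $r\leq1$ unless $X$ is parabolic. The round ball given by $F_x$ avoids the zeros of $X$, by Lemma~\ref{short}(2). It follows that
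\begin{equation}\label{model}
h\approx d_*^{-2}g_*\quad\text{at }x,\qquad|Y|_x\approx d_*^{-1}|Y|_{g_*}+|\nabla Y|_{g_*}
\end{equation}
for each Killing field $Y$ of $g_*$.

Suppose that $y_t$, $0<t\leq t_0$, is a unit speed $g_*$-geodesic with $d_*(y_t)=t$, and that at each of its points $g_*$ is the model metric of a short field. Integrating the Killing equations and using \eqref{model}, we obtain $|Y|_{y_s}\leq C|Y|_{y_t}$ for $s\geq t$. Hence, for Killing fields $Y$ of $g_*$ and small $\eta$,
\begin{equation}\label{ascend}
Y\in\Sh_\eta(y_t)\quad\Longrightarrow\quad Y\in\Sh_{C\eta}(y_{t_0}).
\end{equation}

\subsection{Planar fields}
The scalar curvature assumption enters once more in the next lemma.

\begin{lemma}\label{planar}
Let $\eps>0$ be small. Outside a compact set and neighborhoods of finitely many conical ends, $\Sh_\eps(x)$ contains a non-planar field.
\end{lemma}

\begin{proof}
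For $\eta>0$, Proposition~\ref{thick} gives a set $\mathcal K_\eta\supset M\setminus\operatorname{int}E'$ outside which $\Sh_\eta\neq\emptyset$. It is the union of a compact set and small neighborhoods of finitely many conical ends. On the short fields over $\mathcal K_\eta\cap E'$, the function $\theta$ takes finitely many values.

Choose $0<\eta\ll\eps'\ll\eps$. If the lemma fails, there are points at which $\Sh_\eps$ has no non-planar element, while its shortest element is arbitrarily short. A planar field has $\theta>0$. So we can choose such a point $x_0\notin\mathcal K_\eta$ whose shortest field $X$ has $|X|_{x_0}\leq\eta$, and for which $\theta(X)$ is not among the values above. Then $X$ cannot be continued into $\mathcal K_\eta$ while it remains short. Thus $\Sh_\eta\neq\emptyset$ wherever a continuation of $X$ is short. The short multiples of $X$ are integer multiples. Every short $Y\notin\R X$ has $|Y|_{x_0}\geq\eps/2$, since otherwise $Y$ or $X+Y$ would be a non-planar element of $\Sh_\eps(x_0)$.

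Continue $X$ from $x_0$ as long as it is short and all short $Y\notin\R X$ have norm greater than $\eps'$. Throughout, $|X|\leq\eta$, and $\pm X$ are the shortest fields. We obtain a connected open set $\Omega\subset E'$ on which $X$ is defined up to sign, and so $g_*$ is defined. At every point of $\partial\Omega$ some short $Y\notin\R X$ has norm $\eps'$.

We claim that $d_*=1$ on $\Omega$. Otherwise there is a geodesic $y_t$ as in \eqref{ascend}, with $y_{t_0}\in\Omega$. The field $X$ has constant $g_*$-length, so by \eqref{model} its norm reaches $\eps_0$ at a first point $y_t$. A field $Y\in\Sh_\eta(y_t)$ is then not a multiple of $X$, and it commutes with $X$. By \eqref{ascend}, $|Y|_{y_{t_0}}\leq C\eta<\eps'$, a contradiction.

All short fields on $\Omega$ have norm at least $c\,\theta(X)$, and there are no planar short fields far out in a conical end. So $\Omega$ is relatively compact, by Proposition~\ref{thick}. The metric $g_*$ has $J=-1$ and is conformal to $g$, which has $J\geq0$. Therefore
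\begin{equation}\label{poinc}
\int_\Omega\varphi^2dv_*\leq\int_\Omega|\nabla\varphi|^2dv_*
\end{equation}
for all Lipschitz functions $\varphi$ vanishing on $\partial\Omega$.

On $\overline\Omega$ the norm $\|Y\|=(|Y|_{g_*}^2+|\nabla Y|_{g_*}^2)^{1/2}$ is equivalent to $|Y|_x$, with a universal constant $C_1$. Let $\eps''=\eps/(2C_1)$, and let $\mu$ be the minimum of $\eps''$ and of $\|Y\|$ over all short $Y\notin\R X$. Then $\log\mu$ is uniformly Lipschitz, $\mu(x_0)=\eps''$, and $\mu\leq a:=C_1\eps'$ on $\partial\Omega$.

Where $\mu<\eps''$, the $\mathfrak{so}(3,1)$-components of these fields $Y$ are non-zero and commute. So they have a common axis in $\Hy^3$ or a common parabolic fixed point. Let $\xi$ be the unit field pointing away from the axis or the fixed point. Then $\dv\xi$ equals $\tanh r+\coth r$ or $2$, where $r$ is the distance to the axis, so $\dv\xi\geq2$. Each $\|Y\|$ is non-decreasing along $\xi$. Indeed, $\|Y\|^2$ is a non-negative combination of $1$, $\cosh^2r$ and $\sinh^2r$ in the first case, and of $1$ and an increasing exponential in the second. Hence $\mu$ is non-decreasing along $\xi$.

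Let $S=\{x\in\Omega:a<\mu<ea\}$. Off the axes, the flow of $\xi$ starting in $S$ stays in $\Omega\cap\{a<\mu<\eps''\}$ for a time $\ell=c\log(\eps''/ea)$. It is injective and multiplies volume by at least $e^{2\ell}$. So $\varphi=\min\{1,\log(\mu/a)\}_+$ is non-zero and satisfies
\[
\int_\Omega|\nabla\varphi|^2dv_*\leq C\vol_*(S),\qquad\int_\Omega\varphi^2dv_*\geq(e^{2\ell}-1)\vol_*(S).
\]
For $\eps'$ small this contradicts \eqref{poinc}.
\end{proof}

\subsection{Proof of Proposition~\ref{flat}}
Fix a small universal $\eps$. Remove from $M$ a compact domain and neighborhoods of finitely many conical ends. By Lemma~\ref{planar}, we can arrange that what remains is a closed submanifold of $E$ with compact boundary, at each point of which $\Sh_\eps$ contains a non-planar field. It has finitely many components. Let $T$ be a non-compact one.

The zeros of the non-planar short fields are locally constant along $T$. So $T$ carries either a metric $g_*$ locally isometric to $S^3\times\R$, or a similarity structure with local Euclidean metrics $g_*$. In the second case all non-planar short fields on $T$ are parabolic.

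\begin{lemma}\label{touch}
Let $x\in\operatorname{int}T$, and let $r$ be the largest radius such that the exponential map of $g_*$ sends $B_r$ into $\operatorname{int}T$. In the cylindrical case assume $r<1$. Then $r<\infty$, and some geodesic of length $r$ from $x$ ends on $\partial T$.
\end{lemma}

\begin{proof}
If $r=\infty$, the exponential map would be a covering of $\operatorname{int}T$ by $\R^4$. This is impossible, since $\partial T\neq\emptyset$. If no geodesic of length $r$ ends on $\partial T$, one of them has no endpoint in $E$. Write it as $y_t$, where $t$ is the remaining length; then $d_*(y_t)=t$. Choose non-planar fields $Y_t\in\Sh_\eps(y_t)$. By \eqref{ascend} they all lie in the finite set $\Sh_{C\eps}(x)$. So a single $Y$ has bounded norm along a sequence $t\to0$. By \eqref{model}, $Y$ vanishes at the endpoint of the developed geodesic. But $Y$ has no zeros in its model space.
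\end{proof}

\emph{The cylindrical case.} By Lemma~\ref{touch}, $(T,g_*)$ is a complete manifold with compact boundary. Outside a compact set, the leaves of its foliation by local $3$-spheres are complete, and hence are spherical space forms. They are parametrized by a $1$-orbifold, whose unbounded part consists of finitely many half-lines. So outside a compact set $T$ is a finite union of cylinders $S^3/\Gamma\times(0,\infty)$. These are conical ends, and an inversion gives the flat metric.

\emph{The similarity case.} Now $T$ contains no conical end. So by Lemma~\ref{planar}, for every $\eta>0$ the set $\Sh_\eta(x)$ contains a parabolic field for all $x\in T$ outside a compact set. A \emph{half-space} of $T$ is an immersion of an open Euclidean half-space into $\operatorname{int}T$ which respects the similarity structure.

\begin{lemma}\label{half}
Every divergent sequence in $T$ has a subsequence lying in one half-space, at depths tending to infinity.
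\end{lemma}

\begin{proof}
By Lemma~\ref{touch}, $x_i$ is the center of an immersed ball tangent to $\partial T$ at a point $p_i$. Measure its radius $r_i$ in the Euclidean metric which agrees with $\hat g$ at $p_i$. We may assume $p_i\to p$. Then $r_i\to\infty$, since otherwise a subsequence of the centers would converge. The balls therefore converge to a half-space tangent at $p$. The inner normals at $p_i$ converge to the one at $p$, so $x_i$ lies in this half-space at depth at least $r_i/2$ for large $i$.
\end{proof}

Thus the union $O$ of all half-spaces has compact complement in $T$. We claim that the holonomy of every loop in $O$ is a Euclidean isometry. Suppose a loop has dilation factor $a\neq1$, and cover it by a finite closed chain of overlapping half-spaces. Two consecutive ones cannot have opposite normals, as their union would be an immersed $\R^4$. So their intersection contains a ray along which the depth in both grows linearly.

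Choose also a normal ray $x(t)$ in the first half-space. Joining the points at time $t$ on all these rays by segments, we get loops based at $x(t)$, freely homotopic to the given one. Each segment has length $O(t)$ and depth at least $ct$. So these loops have $h$-length at most some $L$ independent of $t$.

The ray $x(t)$ diverges. To see this, take a parabolic $Y\in\Sh_\eps(x(0))$. Since $d_*(x(t))\geq\max\{t,d_*(x(0))/2\}$, \eqref{model} shows that $Y$ stays short along the ray. The length of its translational part, divided by $d_*$, tends to zero. On a compact subset of $T$, this ratio is bounded below over all short parabolic fields.

So for large $t$ there is a parabolic $X\in\Sh_\eta(x(t))$ with $\eta\ll e^{-2CL}\eps_0$. Its continuation $X'$ around the loop is short, and hence commutes with $X$. Suppose $X$ is a screw motion. Then $X'$ is a screw motion with the same angle, and since they commute their rotational parts agree up to sign. Their translational parts have different lengths, as $a\neq1$. So one of $X'\pm X$ is a non-zero translation.

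In either case there is a translation of norm at most $2e^{CL}\eta$ among the short fields at $x(t)$. Take the short translation of least Euclidean length, and continue it around the loop in the contracting direction. The result is short, and has smaller length. This contradiction proves the claim.

Hence $g_*$ can be normalized to a flat metric on $O$. Shrink $T$, keeping its boundary compact, so that $T\subset O$. The metric $g_*$ is complete on $T$, by Lemma~\ref{touch}. At distance $s$ from $\partial T$ we have $d_*\leq s+C$, and there is a short field of norm $o(1)$. By \eqref{model} the injectivity radius is $o(s)$. Extending the conformal factors of all the flat metrics over the remaining compact set gives $g_0$. This proves Proposition~\ref{flat}.\qed

\section{The Gauss-Bonnet-Chern formula and examples}\label{s5}

\subsection{Proof of Theorem~\ref{main}}
By Propositions~\ref{bg} and~\ref{flat}, it remains to prove the finiteness of the topological type and \eqref{deficit}.

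Let $T$ be a flat component of the similarity case. Let $f(x)$ be the supremum of the depths of $x$ in the half-spaces containing it, and $f(x)=0$ if there are none. Where it is positive, $f$ is locally a supremum of affine functions, and so is convex. It is proper by Lemma~\ref{half}. Normal geodesics leaving the compact, locally convex set $\{f\leq1\}$ never return, and $f$ grows at least linearly along them. The normal exponential map is thus a proper local homeomorphism onto $\{f>1\}$. It is one-to-one near $\{f=1\}$, and hence a homeomorphism.

Passing to a parallel hypersurface, we see that outside a compact set $T$ is $\Sigma\times[0,\infty)$. Here $\Sigma$ is a compact convex $C^{1,1}$ hypersurface, and the second coordinate is the distance $s$ from $\Sigma$. This proves that $M$ has finite topological type.

The second fundamental form of $\Sigma$ satisfies $\det\mathrm{II}=0$ almost everywhere. Otherwise, take a small piece of $\Sigma$ on which $\int\det\mathrm{II}>0$. The normal cone over it would produce balls of radius $s/10$, at distance $s$, with volume at least $cs^4$. This contradicts the bound $o(s)$ on the injectivity radius. By Steiner's formula, $\vol_{g_0}\{s\leq r\}=O(r^3)$.

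Now cut off all the ends, and apply the Gauss-Bonnet-Chern formula with boundary to $g_0$. As $g_0$ is flat near the boundary, the boundary term is $\frac1{2\pi^2}\int\det\mathrm{II}$. This equals $1/|\Gamma_j|$ on a conical end and $0$ on $\Sigma$. Therefore
\begin{equation}\label{gb0}
\chi(M)=\frac1{8\pi^2}\int_M\Big(Q_{g_0}+\frac14|\mathcal W|^2\Big)dv_{g_0}+\sum_j\frac1{|\Gamma_j|}.
\end{equation}

Write $g=e^{2u_0}g_0$. Let $\zeta$ range over cutoff functions tending to $1$, with gradients supported in the flat region. By \eqref{law},
\[
\int_MQ_g\,dv_g-\int_MQ_{g_0}dv_{g_0}=\lim\int_M\Delta u_0\,\Delta\zeta\,dv_{g_0}.
\]
On $T$ take $\zeta=\chi_0(s/r)$, with $r\to\infty$. Since $0\leq\Delta s\leq3/s$, we have $|\Delta\zeta|\leq Cr^{-2}$. By \eqref{cacc} and the volume bound, $\int_{\{r/2\leq s\leq r\}}|\Delta u_0|=O(r)$. So $T$ contributes zero.

On a conical end, in the punctured ball chart, $g_0=|y|^{-4}|dy|^2$ and $u_0=u+2\log|y|$. Take $\zeta=1-\chi_0(y/r)$, with $r\to0$. By Lemma~\ref{cone}(2), the contribution tends to $8\pi^2(2-\alpha_j)/|\Gamma_j|$. Together with \eqref{gb0}, this gives \eqref{deficit}.\qed

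\subsection{Proof of Theorem~\ref{counter}}\label{ex}
We use the product metric of $\Hy^3\times S^{n-3}$, which is conformal to $S^n\setminus S^2$; see \cite{BPS} for other uses of such products in $Q$-curvature problems. Its scalar curvature is $(n-3)(n-4)-6\geq0$. On $\R^2\times(\R^{n-2}\setminus\{0\})$ it equals $t^{-2}$ times the Euclidean metric, where $t$ is the norm of the second component. Hence $P=t^n(-\Delta_{\R^n})^{n/2}$, and
\[
Pt^s=(-1)^{n/2}\prod_{j=0}^{n/2-1}(s-2j)(s-2j+n-4)\;t^s.
\]
The polynomial has a double zero at $s=0$, so $Q=P(-\log t)=0$. For (1), replace $\Hy^3$ by a complete hyperbolic $3$-manifold of infinite topological type, such as the quotient by an infinitely generated Schottky group.

On functions of the first factor, $P$ is an invariant differential operator, and so a polynomial in $\Delta=\Delta_{\Hy^3}$. Since $\Delta t^s=s(s-2)t^s$,
\[
P=\Delta^2D,\qquad D=\prod_{j=2}^{n/2-1}\big(-\Delta+2j(2j-2)\big).
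\]
Let $\varphi\geq0$ be a non-zero smooth radial function on $\Hy^3$ with compact support, and let $r$ be the radial distance. Inverting each factor of $D$ by its positive Green's function gives a positive radial $f_0=O(e^{-4r})$ with $Df_0=\varphi$. Then $f_1=(-\Delta)^{-1}f_0$ is radial and lies between two positive multiples of $e^{-2r}$.

Let $f_2$ be a smooth radial solution of $-\Delta f_2=f_1$. Then
\[
f_2'(r)=-\frac1{\sinh^2r}\int_0^rf_1(s)\sinh^2s\,ds=O\big((1+r)e^{-2r}\big).
\]
So $f_2$ is bounded, $|\nabla f_2|^2\leq Cf_1$, and $Pf_2=\varphi$. For $c>0$, the product metric multiplied by $e^{2cf_2}$ is complete and has $Q=c\varphi e^{-ncf_2}$. Its scalar curvature satisfies
\[
\frac{Re^{2cf_2}}{2(n-1)}\geq cf_1-\frac{n-2}2c^2|\nabla f_2|^2,
\]
which is positive for small $c$. Finally, $\chi(\Hy^3\times S^{n-3})=0$ because $n-3$ is odd.\qed

\begin{remark}\label{sharp}
In Theorem~\ref{main}, (A2) cannot be weakened to $R_g\geq-C$. As observed in \cite{L1}, the conformal factors $u=|x|^2-b\log(1+|x|^2)$ on $\R^4$ give complete metrics with $R\geq-C$ and arbitrary total $Q$-curvature.

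Nor can (A4) be weakened to $\mathcal W\in L^2$. Let $N^3$ be an infinite cyclic cover of $(S^2\times S^1)\#(S^2\times S^1)$, with a periodic metric of positive scalar curvature. Let $t$ be a smooth function on $N^3$ which the generating deck transformation increases by $1$. For small $\delta>0$, the metric
\[
g_N+e^{-2\delta\sqrt{1+t^2}}d\vartheta^2
\]
on $N^3\times S^1$ is complete and has $R>0$. Its volume is finite, and its curvature is bounded together with all derivatives. Thus $Q\in L^1$ and $\mathcal W\in L^2$, but the first Betti number is infinite.
\end{remark}

\begin{thebibliography}{CQY2}
\bibitem[BPS]{BPS} R. G. Bettiol, P. Piccione and Y. Sire, \emph{Nonuniqueness of conformal metrics with constant $Q$-curvature}, arXiv:1806.01373.
\bibitem[CH]{CH} G. Carron and M. Herzlich, \emph{The Huber theorem for non-compact conformally flat manifolds}, Comment. Math. Helv. 77 (2002), 192--220.
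\bibitem[CQY1]{CQY1} S.-Y. A. Chang, J. Qing and P. Yang, \emph{On the Chern-Gauss-Bonnet integral for conformal metrics on $\R^4$}, Duke Math. J. 103 (2000), 523--544.
\bibitem[CQY2]{CQY2} S.-Y. A. Chang, J. Qing and P. Yang, \emph{Compactification of a class of conformally flat 4-manifold}, Invent. Math. 142 (2000), 65--93.
\bibitem[CV]{CV} S. Cohn-Vossen, \emph{K\"urzeste Wege und Totalkr\"ummung auf Fl\"achen}, Compositio Math. 2 (1935), 69--133.
\bibitem[ES]{ES} J.-H. Eschenburg and V. Schroeder, \emph{Riemannian manifolds with flat ends}, Math. Z. 196 (1987), 573--589.
\bibitem[F]{F} H. Fang, \emph{On a conformal Gauss-Bonnet-Chern inequality for LCF manifolds and related topics}, Calc. Var. Partial Differential Equations 23 (2005), 469--496.
\bibitem[Fr]{Fr} D. Fried, \emph{Closed similarity manifolds}, Comment. Math. Helv. 55 (1980), 576--582.
\bibitem[HY]{HY} F. Hang and P. Yang, \emph{Sign of Green's function of Paneitz operators and the $Q$ curvature}, Int. Math. Res. Not. (2015), 9775--9791.
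\bibitem[H]{H} A. Huber, \emph{On subharmonic functions and differential geometry in the large}, Comment. Math. Helv. 32 (1957), 13--72.
\bibitem[KP]{KP} R. Kulkarni and U. Pinkall, \emph{A canonical metric for M\"obius structures and its applications}, Math. Z. 216 (1994), 89--129.
\bibitem[L1]{L1} M. Li, \emph{Conformal metrics with finite total $Q$-curvature revisited}, arXiv:2405.09872.
\bibitem[L2]{L2} M. Li, \emph{Fundamental group and $Q$-curvature on open four-manifolds}, arXiv:2611.19234.
\bibitem[LWX]{LWX} M. Li, J. Wei and X. Xu, \emph{On geometry of $Q_g^{(2k)}$-curvature}, arXiv:2506.20165.
\bibitem[MQ]{MQ} S. Ma and J. Qing, \emph{Linear potentials and applications in conformal geometry}, arXiv:2209.02823.
\bibitem[NX]{NX} C. B. Ndiaye and J. Xiao, \emph{An upper bound of the total $Q$-curvature and its isoperimetric deficit for higher-dimensional conformal Euclidean metrics}, Calc. Var. Partial Differential Equations 38 (2010), 1--27.
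\end{thebibliography}

\end{document}
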